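\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{erem}{Remark}
\numberwithin{equation}{section}

\def\Mk{\Bbbk}
\def\eps{\varepsilon}
\def\om{\omega}
\def\kQ{\mathcal Q}
\def\kI{\mathcal I}
\def\pair#1#2{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Derived tame algebras with a nonzero cycle]{Derived tame algebras with a nonzero cycle and three-point algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
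\subjclass[2020]{Primary: 16G60; secondary: 16E35, 16G20, 16S80}

\begin{abstract}
We classify the derived tame finite dimensional algebras that have a nonzero oriented cycle, with any number of vertices and arbitrary relations, and also the derived tame three-point algebras. Some of them are not derived equivalent to any skew-gentle algebra.
\end{abstract}
\maketitle

\section*{Introduction}

All algebras in this paper are finite dimensional and basic over an algebraically closed field $\Mk$ of arbitrary characteristic.

Every such algebra is either derived tame or derived wild \cite{bd}, and one would like to know which algebras are derived tame. The answer is known when the quiver or the relations have a special shape: for tree algebras \cite{br,ge}, algebras with radical square zero \cite{bd2}, Nakayama algebras \cite{bgv} and quadratic string algebras \cite{fo}. Recently Fonseca and Xin gave a criterion for all monomial algebras \cite{fx}. For arbitrary relations, Bekkert, Drozd and Futorny settled the cases of one and two vertices \cite{bdf}. The finite dimensional algebras on their list are all gentle.

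The main source of examples is the class of skew-gentle algebras \cite{gp,bmm,bud}. Schroll observes in \cite{s2} that, with a few exceptions, all known derived tame algebras are derived equivalent to skew-gentle ones. So it is natural to ask whether every connected derived tame algebra is derived equivalent to a skew-gentle, a hereditary or a tubular algebra.

We remove the bound on the number of vertices for algebras with a nonzero oriented cycle, and we answer this question in the negative. The classes named in (ii) and (iii) below are defined in Section~\ref{s2}.

\begin{ThA}
Let $A$ be a connected algebra. Suppose that $eAe\ne\Mk$ for some primitive idempotent $e$, or that $A$ has at most three simple modules. Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $A$ is derived tame.
\item[(ii)] $A$ is isomorphic to a deformation of a thread algebra.
\item[(iii)] $A$ is derived equivalent to a deformed skew-gentle algebra.
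\end{enumerate}
The implications {\rm(ii)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(i)} hold for every algebra.
\end{ThA}

\begin{ThB}
For every $n\ge3$ there is a connected derived tame algebra with $n$ simple modules that is derived equivalent neither to a skew-gentle algebra nor to an algebra of finite global dimension.
\end{ThB}

\begin{erem}
\begin{itemize}
\item A deformed skew-gentle algebra is obtained from a skew-gentle one by replacing some relations $ba=0$ with $ba=\lambda p$, where $p$ is a maximal path. The derived equivalence in (iii) only turns some sources into sinks.
\item For $n=3$ the algebra of Theorem~B has arrows $b:1\to2$, $c:2\to3$, a loop $a_i$ at each vertex $i$, and relations $a_i^2=0$, $cb=a_3ca_2ba_1$.
\item Theorem~A is not a classification of all derived tame algebras. It leaves open the algebras with at least four vertices and $eAe=\Mk$ for all primitive $e$, among which are the exceptional hereditary and tubular ones. For these we prove only that the symmetrized Cartan matrix is positive semidefinite (Proposition~\ref{psd}). We use the finite dimensional part of \cite{bdf} in the proof, and we do not extend its infinite dimensional part.
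\end{itemize}
\end{erem}

Several ingredients have a history. The link between derived tameness and non-negativity of the Euler form, in finite global dimension, goes back to de la Pe\~na \cite{p}. Our configurations are a form of the cleaving functors of \cite{bgrs}, used for derived categories in \cite{zh}. Recovering a graph from a positive semidefinite Gram matrix is the method of \cite{cgss}. The relations $ba=\lambda p$ occur in the algebras $\mathbf D_1,\mathbf D_2$ of \cite{bdf}. They come from the Hochschild cocycles computed in \cite{csss}, and Barmeier, Schroll and Wang interpret the resulting deformations by orbifold surfaces \cite{bsw1,bsw2}. The algebras of Theorem~B are deformations of this kind. Our main contribution is the implication (i)$\Rightarrow$(ii).

Section~\ref{s1} collects what we need about derived tameness. Section~\ref{s2} introduces the two classes of algebras and proves (ii)$\Rightarrow$(iii)$\Rightarrow$(i). The remaining implication and Theorem~B are proved in Section~\ref{s3}.

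\section{Derived representation type}\label{s1}

We view an algebra $A$ as a category whose objects are the vertices of its quiver, with $A(x,y)=e_yAe_x$. Paths are composed from right to left, and $D=\Hom_\Mk(-,\Mk)$. A vertex $x$ is \emph{thin} if $A(x,x)=\Mk$ and \emph{thick} otherwise.

Bounded complexes of projective modules are treated as complexes over the additive hull of this category. A complex is \emph{minimal} if its differential lies in the radical. Its \emph{vector rank} records the multiplicity of each vertex in each degree, and its \emph{total rank} is the sum of these multiplicities.

\begin{defin}[\cite{bd}]
The algebra $A$ is \emph{derived tame} if for each vector rank there are finitely many minimal complexes of projective $A\otimes R$-modules, with $R$ of the form $\Mk[t,f(t)^{-1}]$, such that all but finitely many indecomposable minimal complexes of this rank are isomorphic to their tensor products with modules $R/(t-\lambda)^m$.
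\end{defin}

We use the following known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item Derived tameness is preserved by derived equivalences \cite{gk} and by passing to full subalgebras $eAe$ \cite{bdf}.
\item If all fibres of a flat family of algebras over a dense open set are isomorphic to $A$, and some fibre is derived tame, then $A$ is derived tame \cite{bd}.
\item Skew-gentle algebras are derived tame \cite{bmm,bud}.
\item A derived tame local algebra is $\Mk$ or $\Mk[\eps]/(\eps^2)$. A derived tame two-point algebra is gentle \cite[Theorems A and B]{bdf}.
\end{enumerate}
\end{theorem}

Fix a vector rank, of total rank $r$. Let $C$ be the variety of minimal differentials of this rank and $G$ the group of graded automorphisms.

\begin{lemma}\label{par}
Let $A$ be derived tame and let $V\subseteq C$ be locally closed. If $\dim(V\cap Gd)\le e$ for all $d\in C$, then $\dim V\le e+r$.
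\end{lemma}

\begin{proof}
Each complex has at most $r$ indecomposable summands. So there is a variety $Z$ with $\dim Z\le r$ and a morphism $\zeta:Z\to C$ whose image meets every orbit. The constructible set $\{(v,z)\in V\times Z: v\in G\zeta(z)\}$ maps onto $V$, and its fibres over $Z$ have dimension at most $e$.
\end{proof}

\section{Some classes of algebras}\label{s2}

\subsection{Thread algebras}

\begin{defin}
Take finitely many disjoint finite chains, called \emph{threads}, and call their elements \emph{positions}. Partition the positions into subsets with one or two elements, called \emph{vertices}. Choose some disjoint pairs of \emph{twins}. Twins are two positions of one thread, each of which is a vertex by itself. They must be either neighbours or the two ends of the thread; a pair that is not a pair of neighbours is called \emph{split}.

The \emph{thread algebra} $A_0$ has a basis consisting of orthogonal idempotents $e_x$, one for each vertex, and of symbols $[h,l]$, one for each pair $h<l$ of positions of a thread that are not twins. The symbol $[h,l]$ is a morphism from the vertex of $h$ to the vertex of $l$. We put $[l,m][h,l]=[h,m]$, read as $0$ if $h,m$ are twins. All other products of symbols are zero.
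\end{defin}

\begin{defin}
A \emph{height} is a real function $\hgt$ on the positions that increases strictly along each thread, except that neighbouring twins have equal heights. It gives the \emph{weights} $\wt[h,l]=\hgt l-\hgt h$. A \emph{deformation} of $A_0$ is an algebra with the same idempotents and the same spaces of morphisms, in which, for some height, the product of any two symbols $p,q$ differs from their product in $A_0$ by a combination of symbols of weight greater than $\wt p+\wt q$.
\end{defin}

Only finitely many strict inequalities are involved, so heights may be taken to be integers.

\subsection{Deformed skew-gentle algebras}\label{s22}

Suppose that there are no split pairs. Merge each pair of twins into one vertex, and call a pair of twins or a remaining position a \emph{level}. Let $\kQ$ be the quiver with an arrow for every two consecutive levels and a \emph{special loop} at each merged vertex. Each thread becomes a path in $\kQ$, which runs once through the special loop at each of its merged vertices. Subpaths of these paths are \emph{permitted}. The other paths of length two are \emph{forbidden}; they generate an ideal $\kI$, and $(\kQ,\kI)$ is a gentle pair.

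Send a special loop to the idempotent of the first twin. Send any other arrow to the sum of $\pm[h,l]$ over the positions $h,l$ of its two levels, with the minus sign when $h$ is a second twin. This presents $A_0$ by the relations $\eps^2=\eps$ for special loops and $ba=0$ for the other forbidden paths. The permitted paths form a basis. Thus the thread algebras without split pairs are the \emph{skew-gentle} algebras, and those without twins are the \emph{gentle} ones (cf.\ \cite{bud,s1}).

If $ba$ is forbidden, we call $a$ the \emph{predecessor} of $b$ and $b$ the \emph{successor} of $a$. A \emph{triangle} is a forbidden path $ba$, where $a$ has no predecessor and $b$ has no successor, together with a parallel permitted path $p$ of positive length that neither begins with $a$ nor ends with $b$. The path $p$ is determined by $ba$, and it is a whole thread.

\begin{defin}\label{dsg}
Give the special loops weight $0$ and the other arrows positive integer weights. Choose some triangles $(ba,p)$ with $\wt p>\wt a+\wt b$, and a scalar $\lambda$ for each. The \emph{deformed skew-gentle algebra} is the quotient of $\Mk\kQ$ by the following relations: $\eps^2=\eps$ for special loops; $ba=\lambda p$ for the chosen triangles; $ba=0$ for the other forbidden paths; and $q=0$ for every path $q$ heavier than all permitted paths.
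\end{defin}

\begin{prop}\label{tame}
Deformed skew-gentle algebras are derived tame.
\end{prop}

\begin{proof}
Read the relations as rewriting rules. Rewriting terminates, since each rule gives zero, or raises the weight, or keeps the weight and shortens the path. The left side of a triangle overlaps no other forbidden path, so all ambiguities resolve. Hence the permitted paths form a basis. Multiplying each $\lambda$ by $t^{\wt p-\wt a-\wt b}$ gives a flat family. Its fibre at $t=0$ is skew-gentle and its other fibres are isomorphic. Now apply Theorem~\ref{known}(2),(3).
\end{proof}

\subsection{Normal form of a deformation}

\begin{prop}\label{normal}
A deformation $A$ of a thread algebra $A_0$ is derived equivalent to a deformed skew-gentle algebra. It is isomorphic to one if there are no split pairs.
\end{prop}

\begin{proof}
{\sc Step 1.} We remove the split pairs by a reflection, as in \cite{l}. Let $X$ be the set of first members of split pairs; they are sources. Let $B$ and $B_0$ be the full subalgebras of $A$ and $A_0$ on the other vertices. For $x\in X$ let $M_x$ be the $B$-module $\rad A(x,-)$.

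The weights define finite filtrations with $\gr B=B_0$, and the projective dimension of a filtered module is at most that of its associated graded module. Gentle algebras are Gorenstein \cite{gr}. Filtering by the number of special loops, we see that so is the skew-gentle algebra $B_0$, and hence so is $B$. If $\bar x$ is the twin of $x$, then $\gr M_x$ is the quotient of the injective $B_0$-module at $\bar x$ by its socle, and this socle is projective. So $M_x$ has finite projective dimension.

Let $S_x$ be the simple $A$-module at $x$. Then $\Ext_A^i(S_x,DB)$ equals $DM_x$ for $i=1$ and vanishes otherwise. Also $\Ext^*_A(DB,S_x)=0$, and $\Ext^{i}_A(S_x,S_{x'})=0$ for $i>0$. Therefore $DB[1]\oplus\bigoplus_{x\in X}S_x$ is a tilting complex. By \cite{r}, $A$ is derived equivalent to the algebra $A'$ obtained from $B$ by adding each $x\in X$ as a sink, with $A'(z,x)=DA(x,z)$. Move $x$ next to $\bar x$, give it the height of $\bar x$, and use the dual basis of $DA(x,z)$. This exhibits $A'$ as a deformation of a thread algebra without split pairs.

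{\sc Step 2.} Suppose that there are no split pairs, and define arrows in $A$ by the formulas of Section~\ref{s22}. The permitted paths form a basis. Each forbidden $ba$ other than the square of a special loop is a combination of heavier permitted paths $q$. Call $\wt q-\wt a-\wt b$ the \emph{excess} of the term $q$. Suppose that all terms of excess less than $e$ belong to triangles, and let $\phi(ba)$ be the sum of the terms of excess $e$. We change the arrows so that these too belong to triangles.

For each term $\mu ra$ of $\phi(ba)$ beginning with $a$, replace $b$ by $b-\mu r$. This removes the term. If $b$ has a successor $c$, it changes $\phi(cb)$ by a multiple of $cr$, which does not begin with $b$. So we may assume that no term of any $\phi(ba)$ begins with $a$.

If $ba$ and $cb$ are forbidden, neither is part of a triangle, and associativity gives $c\,\phi(ba)=\phi(cb)\,a$ in $A_0$. The paths on the right are permitted and begin with $a$, while those on the left do not begin with $a$. Hence $\phi(cb)=0$ and $c\,\phi(ba)=0$.

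Thus $\phi(ba)\ne0$ only if $a$ has no predecessor. We can then remove each term $\mu br$ by replacing $a$ with $a-\mu r$, and no other $\phi$ changes. If $b$ has a successor $c$, the equality $c\,\phi(ba)=0$ now forces $\phi(ba)=0$. What remains belongs to triangles.

These changes leave the terms of smaller excess as they were. After finitely many steps the relations of Definition~\ref{dsg} hold, and comparing bases finishes the proof.
\end{proof}

\section{Classification}\label{s3}

Until the end of Section~\ref{s33}, $A$ is a connected derived tame algebra.

\subsection{Obstructions to derived tameness}

Let $T=A\oplus DA$ be the trivial extension, with $A$ in degree $0$ and $DA$ in degree $1$, and let $J=\rad T$. The functional $\tau(a,\varphi)=\varphi(1)$ gives a nondegenerate symmetric form $\pair fg=\tau(fg)$. Let $\om_x\in T(x,x)$ be the socle element with $\tau(\om_x)=1$. Then $J\om_x=\om_xJ=0$, and $J(x,x)=\Mk\om_x$ if $x$ is thin. Every element of $T$ that we choose is homogeneous and lies in one of the spaces $T(x,y)$.

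A \emph{configuration} consists of a finite set of \emph{nodes} $i$, vertices $x_i$ (not necessarily distinct), and graded subspaces $S(i,j)\subseteq T(x_i,x_j)$. We require that these subspaces are closed under composition, that $S(i,j)$ and $S(j,i)$ are perfectly paired, that $e_{x_i}\in S(i,i)$, and that $S(i,j)\subseteq J$ for $i\ne j$.

\begin{prop}\label{psd}
For every configuration the matrix $(\dim S(i,j))$ is positive semidefinite. In particular, so is the symmetrized Cartan matrix $(\dim T(x,y))=(\dim A(x,y)+\dim A(y,x))$.
\end{prop}

\begin{proof}
Let $B$ be the part of $S$ of degree $0$, so that $\dim S(i,j)=\dim B(i,j)+\dim B(j,i)$. Pairing with the part of degree $1$ gives retractions $A(x_i,x_j)\to B(i,j)$, compatible with multiplication by $B$ on both sides.

A complex over $B$ with differential $d$ gives a complex over $A$. The orbit map of $G$ is separable, because the stabilizer is the unit group of an algebra. So the tangent space to $Gd$ consists of the commutators $[\phi,d]$ with $\phi$ of degree zero. By the retraction, if $[\phi,d]$ is defined over $B$, then $\phi$ can be chosen over $B$. We use this to bound the number $e$ in Lemma~\ref{par}.

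Write an integer vector as $v=[P]-[Q]$, where $P,Q$ are sums of nodes with no node in common. Let $r$ be their total rank and $\mathfrak g=\End_BP\oplus\End_BQ$. Choose $f:Q\to P$ whose centralizer $\mathfrak z\subseteq\mathfrak g$ has minimal dimension. Lemma~\ref{par}, applied to the open set of all such maps, gives
\[
\dim\Hom_B(Q,P)\le\dim\mathfrak g-\dim\mathfrak z+r.
\]
Let $W$ be the kernel and $U\subseteq\mathfrak z$ the image of the map $\Hom_B(P,Q)\to\mathfrak g$, $u\mapsto(fu,uf)$. Consider the complexes with $2L$ terms
\[
Q\xrightarrow{f}P\xrightarrow{g_1}Q\xrightarrow{f}P\xrightarrow{g_2}\cdots\xrightarrow{g_{L-1}}Q\xrightarrow{f}P,\qquad g_i\in W.
\]
If $[\phi,d]$ is tangent to this family, then $\phi\in\mathfrak z^L$. If $\phi\in U^L$, then $[\phi,d]=0$. Hence $(L-1)\dim W\le L(\dim\mathfrak z-\dim U)+Lr$. Letting $L\to\infty$ we get
\[
\dim\Hom_B(P,Q)=\dim W+\dim U\le\dim\mathfrak z+r.
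\]
The sum of the two inequalities says that the quadratic form of our matrix is at least $-4r$ at $v$. Replace $v$ by $nv$ and let $n\to\infty$.
\end{proof}

A \emph{letter} $f:x\to y$ is a pair $f\in J(x,y)$, $f^*\in J(y,x)$ with $f^*f=\om_x$ and $ff^*=\om_y$. Then $f^*$ is also a letter. A letter $g:y\to z$ \emph{follows} $f$ if $gf=0$ and $f^*g^*=0$. Two letters $f,g$ starting at the same vertex are \emph{orthogonal} if $gf^*=0$ and $fg^*=0$. A letter is \emph{long} if it ends arbitrarily long sequences of letters, each following the previous one.

\begin{lemma}\label{wild}
Let $c$ be a long letter ending at $w$. None of the following exists:
\begin{enumerate}
\item[(a)] three pairwise orthogonal letters following $c$;
\item[(b)] two orthogonal letters following $c$, one of which is followed by a letter;
\item[(c)] letters $f,f',f''$ following $c$, with $f$ orthogonal to $f'$ and $f''$, such that $f''=nf'$ and $f'^*=f''^*n$ for some $n\in J$;
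\item[(d)] elements $a:w\to y'$, $a':t\to y'$, $n:y'\to y$, $b:y\to w$, $b':y\to t$ of $J$ and a letter $g$ starting at $t$, such that
\[
ab=a'b',\quad b'na=bna'=0,\quad ac=c^*b=0,\quad gb'=a'g^*=0,
\]
and each of $bna$, $b'na'$, $abn$, $nab$ equals $\om$ at its vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case the given elements and a long sequence ending with $c$ generate a configuration with $\dim S(i,i)=2$ and $\dim S(i,j)\le1$ for $i\ne j$. Join two nodes if $S(i,j)\ne0$. In (a) and (b) this graph is a tree that is neither Dynkin nor Euclidean, contrary to Proposition~\ref{psd}.

In (c) the ends $t',t''$ of $f',f''$ are also joined, by $n$ and $f'f''^*$. In (d) the nodes $w,y',y,t$ are pairwise joined, except for $w$ and $t$; the ten spaces between them are spanned by $a,a',n,b,b',na,na',bn,b'n,ab$. Replace the basis vector $t''$ by $t''-t'$ in (c), and $y$ by $y-y'$ in (d). Up to signs we obtain the matrix of a star with branches of lengths $1$, $2$ and $L$, where $L$ is arbitrarily large. It is indefinite.
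\end{proof}

For a letter $c:w\to y$ put
\[
K=\{f\in T(y,-):fc=0\},\quad R=Jc^*,\qquad K'=\{g\in T(-,y):c^*g=0\},\quad R'=cJ.
\]
Since $K^\perp=cT$ and $K'^\perp=Tc^*$, the graded modules $M_c=K/R$ and $K'/R'$ are dual to each other. We write $M_c(s)$, $R(s)$, etc.\ for the components at a vertex $s$. Put
\[
r_c(s)=\dim T(y,s)c+\dim T(w,s)c^*.
\]
By duality the two summands are also equal to $\dim cT(s,w)$ and $\dim c^*T(s,y)$. We have $r_c=r_{c^*}$ and
\begin{equation}\label{dimM}
\dim M_c(s)=\dim T(y,s)-r_c(s)+\delta_{sw}.
\end{equation}
For $f\in K$ and $g\in K'$ we have
\begin{equation}\label{coef}
\pair{fg}{u}=\pair{uf}{g}\qquad(u\in T).
\end{equation}
So $fg$ represents a matrix coefficient of $M_c$, and it depends only on the classes of $f$ and $g$.

If $t$ is thick, Theorem~\ref{known}(4) gives $T(t,t)=\Mk[\eps_t,\eta_t]/(\eps_t^2,\eta_t^2)$, with $\eps_t\in A$ and $\eps_t\eta_t=\om_t$. Thus $\eps_t$ is a letter with $\eps_t^*=\eta_t$. It follows itself, so it is long. Suppose that $y$ is thin or that $c=\eps_y$. Then
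\begin{equation}\label{back}
gf=\pair fg\,\om_y\qquad(f\in K(t),\ g\in K'(t)).
\end{equation}
In the second case this holds because $gf$ is killed by $\eps_y$ and $\eta_y$. By \eqref{coef} and \eqref{back}, any $f\in K(t)$ and $f^*\in K'(t)$ with $\pair f{f^*}=1$ and $\pair{Jf}{f^*}=0$ form a letter following $c$. In particular, $c$ is followed by a letter if $M_c\ne0$.

\subsection{Construction of the threads}\label{s32}

In this subsection $A$ has a thick vertex $o$. We write $\eps=\eps_o$ and $\eta=\eta_o$.

Let $t$ be thick, $s\ne t$ and $T(t,s)\ne0$. By Theorem~\ref{known}(4), the full subalgebra of $A$ on $t,s$ is the algebra of a single thread, in which a thick vertex occurs twice and a thin one once. Close this thread into an oriented circle. The corresponding part of $T$ has a basis consisting of the idempotents, the elements $\om$, and the \emph{arcs} between distinct positions. Arcs are multiplied by concatenation; a full circle gives $\om$, and anything longer gives $0$ (cf.\ \cite{s1}). In particular, $\dim T(t,s)$ is $2$ if $s$ is thin and $4$ if $s$ is thick.

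By Proposition~\ref{psd} there are vectors $v_x$ in a Euclidean space with $(v_x,v_y)=\dim T(x,y)$. The $v_x$ for thin $x$ and the unit vectors $v_x/2$ for thick $x$ span an integral lattice. Up to sign, the unit vectors of this lattice form an orthonormal basis of an orthogonal direct summand. A vector of square $2$ lies in this summand or is orthogonal to it. As $A$ is connected, all $v_x$ lie in the summand.

Call a coordinate \emph{mixed} if it takes both signs on the $v_x$. Choose the other unit vectors so that they pair non-negatively with all $v_x$, and call them \emph{threads}. For a thread $\theta$ put $m_\theta(x)=(v_x,\theta)$, and say that $x$ \emph{lies on} $\theta$ if $m_\theta(x)>0$.

All products $(v_x,v_y)$ are non-negative. So the $v_x$ involving a mixed coordinate $\xi$ have the form $\theta\pm\xi$ for one unit vector $\theta$. This $\theta$ is a thread, since otherwise these vertices would form a connected component not containing $o$. Hence each $v_x$ is $2\theta$, or $\theta+\theta'$, or $\theta\pm\xi$.

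The threads, joined by the vertices of the second kind, form a connected graph. Its \emph{root} is $\theta_0=v_o/2$. For each other thread $\theta$ choose a neighbour $\theta^-$ closer to the root, its \emph{parent}, and put $\theta_0^-=\theta_0$.

An \emph{entry} to $\theta$ is a long letter $c:w\to y$ such that $v_y=\theta+\theta^-$ and
\[
\dim M_c(s)=m_\theta(s)-\delta_{sy}\qquad\text{for all }s.
\]
For the root we always take $c=\eps$. This is an entry, because $M_\eps(s)$ has a basis consisting of the arcs that start where $\eps$ starts and end at $s$.

A thin vertex $s$ on the root is \emph{inner} if it lies on the arc $\eps$, and \emph{outer} otherwise; these are the two \emph{sides}. Let $f_s:o\to s$ be a letter whose class spans $M_\eps(s)$. The description by arcs gives the following facts.
\begin{itemize}
\item If $s$ is inner, then $T(o,s)$ and $T(s,o)$ are killed by $\eps$ and are free of rank one over $\Mk[\eta]/(\eta^2)$. The element $f_s$ generates $T(o,s)$, and $f_s^*\in\eta T(s,o)$. Also $\eps\in Tf_s$ and $T(s,o)T(o,s)\subseteq\eps T$.
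\item If $s$ is outer, these spaces are killed by $\eta$ and are free of rank one over $\Mk[\eps]/(\eps^2)$. The element $f_s^*$ generates $T(s,o)$, and $f_s\in T(o,s)\eps$. Also $T(s,o)T(o,s)\subseteq\eta T$.
\end{itemize}
For distinct thin $t,s$ on the root we therefore have
\begin{equation}\label{root}
\begin{gathered}
r_{f_t}(s)=\dim f_tT(s,o)+\dim T(o,s)f_t^*,\\
f_tT(s,o)=\Mk f_tf_s^*\ \text{ if $s$ is outer},\qquad T(o,s)f_t^*=\Mk f_sf_t^*\ \text{ if $s$ is inner}.
\end{gathered}
\end{equation}

\begin{lemma}\label{layers}
Let $c:w\to y$ be an entry to $\theta$ and $M=M_c$. Each layer $J^iM/J^{i+1}M$ has dimension at most two, and $Jf=J^{i+1}M$ for every $f\in J^iM\setminus J^{i+1}M$. For each mixed coordinate $\xi$ attached to $\theta$ there is exactly one vertex of each of the classes $\theta\pm\xi$. These pairs of vertices are the supports of the two-dimensional layers.
\end{lemma}

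\begin{proof}
Suppose that a letter $f:y\to t$, constructed as after \eqref{back}, is orthogonal to another letter following $c$. We claim that $t$ is thin and $M_f=0$. By Lemma~\ref{wild}(b), no letter follows $f$, whichever representatives of the classes of $f$ and $f^*$ we take. So it suffices to show that $t$ is thin.

If $t=y=o$, then $f$ is represented by a multiple of $\eps$, which is followed by $\eps$. For any other thick $t$, the space $M(t)$ has a basis of two arcs, one obtained from the other by multiplying by $\eps_t$ or $\eta_t$. Hence $f,f^*$ are represented by $up,\ p^*u^{-1}$, where $p$ is an arc, $p^*$ is the complementary arc, and $u$ is a unit of the commutative algebra $A(t,t)$. This letter is followed by the one of $\eps_t,\eta_t$ that does not start at the end position of $p$. The claim is proved.

Take a basis of a layer, and dual functionals vanishing on $J^{i+1}M$. By \eqref{coef} they give pairwise orthogonal letters. So the layer has dimension at most two, by Lemma~\ref{wild}(a). If the dimension is one, there is nothing more to prove about this layer.

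Let $f:y\to t$ and $f':y\to t'$ be a basis of a two-dimensional layer. By the claim, $t$ and $t'$ are thin. They are distinct, since $\dim M(t)\le1$. If $Jf\ne J^{i+1}M$, there is $n\in J$ such that $f''=nf'$ does not lie in the submodule $Tf$ of $M$. Choose $f''^*$ with $\pair{f''}{f''^*}=1$, vanishing on $Tf+Jf''$, and replace $f'^*$ by $f''^*n$. This contradicts Lemma~\ref{wild}(c).

Next we show that $T(t,t')=0$. Since $M_f=0$, we have $\dim T(t,t')=r_f(t')$. Now $T(t,t')f\subseteq R(t')$ and $f^*T(t',t)\subseteq R'(t')$, while \eqref{dimM} gives $\dim R(t')+\dim R'(t')\le m_{\theta^-}(t')\le1$. The same holds with $t,t'$ exchanged. So if $T(t,t')\ne0$, then it is one-dimensional and both vertices lie on $\theta^-$. For $\theta\ne\theta_0$ this is impossible, since then $v_t=v_{t'}$.

Let $\theta=\theta_0$. Inner vertices come before the layer of $\eps$ and outer ones after it, so $t,t'$ are on the same side. As $f,f'$ are orthogonal and $r_f(t')=r_{f'}(t)=1$, formula \eqref{root} shows that $T(o,t')T(t,o)$ and $T(o,t)T(t',o)$ are both nonzero. They are then the dual spaces $T(t,t')$ and $T(t',t)$, so their product is nonzero. But $T(t',o)T(o,t')$ kills $T(o,t)$, a contradiction.

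Thus $(v_t,v_{t'})=0$, that is, these vectors are $\theta\pm\xi$ with $\xi$ mixed. Conversely, two vertices with vectors $\theta+\xi$ and $\theta-\xi$ have no morphisms between them, so they occur in the same layer. Hence there is only one vertex of each sign.
\end{proof}

Given an entry $c_\theta$ to $\theta$, ending at $y_\theta$, we write $M_\theta,K_\theta,R_\theta,\dots$ for its spaces. Choose a basis $f_h$ $(h\in H_\theta)$ of $M_\theta$ adapted to the layers, and the dual basis $f_h^*$. Their representatives are long letters $f_h:y_\theta\to t_h$. We call $h$ a \emph{position} of $t_h$. We write $h<l$ if $h$ is in an earlier layer than $l$, and call two positions in one layer \emph{twins}. For the root, $\eps=f_k$ and $\eta=f_k^*$ for a position $k=k(\theta_0)$.

If $t,s$ are thin vertices on the same side of the root and $t$ comes before $s$, then
\begin{equation}\label{gen}
T(o,s)=T(t,s)T(o,t),\quad T(t,o)=T(s,o)T(t,s),\quad T(o,s)T(t,o)=0.
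\end{equation}
Indeed, an element of $T(t,s)$ taking $f_t$ to $f_s$ in $M_\eps$ takes generators of the free modules above to generators. The last equality follows from the first, since $T(o,t)T(t,o)\subseteq\Mk\om_t$.

\begin{lemma}\label{entries}
Every thread $\theta$ has an entry of the form $c_\theta=f_{k(\theta)}$, with $k(\theta)\in H_{\theta^-}$. Moreover, $R_\theta$ and $R'_\theta$ have the bases
\begin{equation}\label{RR}
\{f_lc_\theta^*: l\in H_{\theta^-},\ l\le k(\theta)\}\quad\text{and}\quad\{c_\theta f_l^*: l\in H_{\theta^-},\ l\ge k(\theta)\}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the distance from the root. Put $\kappa=\theta^-$ and $y=y_\kappa$. For $\theta\ne\theta_0$ choose a vertex $t$ with $v_t=\theta+\kappa$. If $\kappa$ is the root, take the last inner such vertex; if none is inner, take the first outer one. Let $k\in H_\kappa$ be the position of $t$ and $f=f_k$. For $\theta=\theta_0$ take $t=o$ and $f=\eps$.

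By Lemma~\ref{layers}, $f$ generates the span of the $f_l$ with $l\ge k$, and $f^*$ generates the span of the $f_l^*$ with $l\le k$. Both $Tf$ and $f^*T$ also contain $\om_y$, whose class is zero. Hence
\begin{equation}\label{rank}
r_f(s)\ge m_\kappa(s)+\delta_{st}+\delta_{sy}.
\end{equation}
By \eqref{dimM} this says that $\dim M_f(s)\le m_\theta(s)-\delta_{st}$. We need equality. It is known for the root, and it is automatic unless $s\ne t$ lies on $\theta$.

For such $s$, formula \eqref{dimM} for $f$ and $f^*$ gives
\[
\dim M_f(s)\ge(v_t-v_y,v_s)=m_\theta(s)-m_{\kappa^-}(s).
\]
If $\kappa\ne\theta_0$, the threads $\theta$ and $\kappa^-$ are not neighbours, so $m_{\kappa^-}(s)=0$ and we are done. The remaining case is $\kappa=\theta_0$ and $v_s=v_t$, where we need $r_f(s)\le1$. If $s$ is inner, it comes before $t$, and the first summand in \eqref{root} vanishes by \eqref{gen}. If $s$ is outer, the second summand vanishes: by \eqref{gen} when $t$ is outer, and because $f^*\in\eta T$ when $t$ is inner. In each case the other summand is at most $1$.

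So \eqref{rank} is an equality. The elements \eqref{RR} are independent by \eqref{coef}, and this equality shows that they span.
\end{proof}

Note that $k(\theta)$ is the only position of $y_\theta$ in $H=\bigsqcup_\theta H_\theta$. It follows that $f_lf_h=0$ and $f_h^*f_l^*=0$ for all $h,l\in H$. We claim that for $h\in H_\theta$, $l\in H_{\theta'}$ and $\theta\ne\theta'$,
\begin{equation}\label{cross}
f_l^*f_h\in
\begin{cases}
\Mk\,c_{\theta'}c_\theta^*&\text{if }\theta'^-=\theta^-\text{ and }k(\theta')<k(\theta),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, this product lies in $K_\theta(y_{\theta'})$. The space $M_\theta(y_{\theta'})$ is zero or is spanned by $c_{\theta'}$, and $c_{\theta'}^*f_l^*=0$. So the product lies in $R_\theta(y_{\theta'})$, and \eqref{RR} applies.

\begin{lemma}\label{sat}
If a thin vertex $t$ has two positions $h,l\in H$, then no letter follows both $f_h$ and $f_l$.
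\end{lemma}

\begin{proof}
Let $h\in H_\theta$ and $l\in H_{\theta'}$; then $\theta\ne\theta'$. Suppose that $g$ follows both letters. If $f_l^*f_h=f_h^*f_l=0$, then $g$ and $f_l^*$ are orthogonal letters following $f_h$, and $f_l^*$ is followed by $c_{\theta'}^*$. This contradicts Lemma~\ref{wild}(b).

Otherwise, by \eqref{cross}, we may assume that $\theta,\theta'$ have the same parent $\kappa$, that $k(\theta')<k(\theta)$, and that $f_l^*f_h=\mu c_{\theta'}c_\theta^*$ with $\mu\ne0$. Put
\[
a=c_{\theta'},\qquad b=c_\theta^*,\qquad a'=\mu^{-1}f_l^*,\qquad b'=f_h.
\]
Choose $n$ with $na\equiv c_\theta$ modulo $R_\kappa$. Then $bn\equiv c_{\theta'}^*$ modulo $R'_\kappa$. By \eqref{RR}, the spaces $R_\kappa(y_\theta)$ and $R'_\kappa(y_{\theta'})$ vanish unless $\kappa$ is the root, when they lie in $\Mk c_\theta\eta$ and $\Mk\eps c_{\theta'}^*$. Hence $na\in c_\theta T$ and $bn\in Tc_{\theta'}^*$, which gives $b'na=bna'=0$.

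The products $bna$, $abn$, $nab$ equal $\om$ by \eqref{coef} and \eqref{back}. So does $b'na'$, since it has trace $1$ and $t$ is thin. This contradicts Lemma~\ref{wild}(d) for $c=c_\kappa$.
\end{proof}

Let $\mathfrak n$ be the algebra spanned by the matrix units $f_h\mapsto f_l$ in $\prod_\theta\End_\Mk M_\theta$, for all $h<l$. The action on the modules $M_\theta$ gives a homomorphism $\pi:J\to\mathfrak n$.

\begin{lemma}\label{onto}
The homomorphism $\pi$ is surjective.
\end{lemma}

\begin{proof}
For $h<l$ let $\lambda_{hl}(u)=\pair{uf_h}{f_l^*}$. By Lemma~\ref{layers} this is a nonzero functional on $J(t_h,t_l)$. As $\mathfrak n$ is nilpotent, it suffices to show that the $\lambda_{hl}$ with $h,l$ in consecutive layers are independent. Two such pairs with the same vertices $t=t_h$, $s=t_l$ have no position in common. So there are at most two of them, say $(h,l)$ and $(h',l')$, and then $t\ne s$. Suppose that $\lambda_{hl}$ and $\lambda_{h'l'}$ are proportional.

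\medskip
{\sc Case 1.} The four positions belong to one thread. Then $t,s$ are thick, and we may assume that $h<l<h'<l'$. Choose arcs $n,n'$ with $\lambda_{hl}(n)\ne0$ and $\lambda_{lh'}(n')\ne0$. Then $nn'nf_h\ne0$. But $nn'n=0$ for any two arcs.

\medskip
{\sc Case 2.} $h,l\in H_\theta$ and $h',l'\in H_{\theta'}$ with $\theta\ne\theta'$. Then $t,s$ are thin and $\dim T(t,s)=2$. So there is a letter $g:t\to s$ killed by both functionals. We show that one of the following holds for both $\kappa=\theta$ and $\kappa=\theta'$:
\begin{enumerate}
\item[($\alpha$)] $R_\kappa(s)=0$ and $T(y_\kappa,s)=T(t,s)T(y_\kappa,t)$;
\item[($\beta$)] $R'_\kappa(t)=0$ and $T(t,y_\kappa)=T(s,y_\kappa)T(t,s)$.
\end{enumerate}
If $t,s$ do not lie on $\kappa^-$, the spaces $T(y_\kappa,s)$ and $T(t,y_\kappa)$ are one-dimensional, and both statements hold for $\kappa$. So we may assume that $\theta=\theta'^-$. Put $y=y_{\theta'}$ and $k=k(\theta')$. As $h,l$ are consecutive, either $k<h$ or $k>l$.

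Let $k<h$. Then $R_{\theta'}(s)=0$ by \eqref{RR}. The space $T(t,s)T(y,t)$ contains $f_{l'}$, and also an element that does not kill $c_{\theta'}$. So it is the whole two-dimensional space $T(y,s)$, and ($\alpha$) holds for $\theta'$. If $\theta$ is not the root, we have already seen ($\alpha$) for $\theta$. If $\theta$ is the root, then $t,s$ are outer by the choice of $y$, and ($\alpha$) for $\theta$ follows from \eqref{gen}.

Let $k>l$. The same argument with $f_{h'}^*$ and $c_{\theta'}^*$ gives ($\beta$) for $\theta'$. If $\theta$ is the root, then $t,s$ are now inner, and \eqref{gen} gives ($\beta$) for $\theta$.

Assume ($\alpha$). Then $gf_h\in R_\theta(s)=0$. Also $T(y_\theta,s)f_h^*\subseteq T(t,s)\om_t=0$, whence $f_h^*g^*=0$ by duality. So $g$ follows $f_h$, and likewise it follows $f_{h'}$. Assuming ($\beta$), we find in the same way that $g^*$ follows $f_l$ and $f_{l'}$. Both conclusions contradict Lemma~\ref{sat}.
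\end{proof}

\subsection{Proof of Theorem A}\label{s33}

Propositions~\ref{normal} and~\ref{tame}, with Theorem~\ref{known}(1), give (ii)$\Rightarrow$(iii)$\Rightarrow$(i). We prove (i)$\Rightarrow$(ii).

\medskip
{\sc Case 1.} $A$ has a thick vertex.

Keep the notation of Section~\ref{s32}. Add to each $H_\theta$ a new position $*$ belonging to $y_\theta$, and arrange $*$ and the successive layers around a circle. For $h<l$ choose an element $[h,l]$ that $\pi$ maps to the matrix unit $f_h\mapsto f_l$. Put
\[
[*,h]=f_h,\qquad[h,*]=f_h^*,\qquad[l,h]=f_hf_l^*\quad(h<l).
\]
We claim that these \emph{arcs}, with the $e_x$ and $\om_x$, form a basis of $T$.

Let $N=\ker\pi$. By \eqref{coef} and Lemma~\ref{onto}, the ideal $N^\perp$ has a basis consisting of the $\om_x$ and the $[l,h]$ with $h<l$. Since $f_hc_\theta=0$ and $c_\theta^*f_h^*=0$ for $h\in H_\theta$, all $f_h$ and $f_h^*$ lie in $N$. Hence $N^\perp\subseteq N$. We have $\pair{f_h}{f_l^*}=\delta_{hl}$ and $\pair{f_h}{f_l}=\pair{f_h^*}{f_l^*}=0$, so the $f_h,f_h^*$ are independent modulo $N^\perp$. Thus all our elements are independent.

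If $\theta$ has $p_\theta$ pairs of twins, it has $|H_\theta|(|H_\theta|+1)-2p_\theta$ arcs. Twice the number of vertices is $\sum_\theta(|H_\theta|+1+2p_\theta)$. So the number of our elements is
\[
\sum_\theta(|H_\theta|+1)^2=\Bigl(\sum_xv_x,\sum_xv_x\Bigr)=\dim T,
\]
and the claim follows.

Choose numbers $\sigma_\theta\in(-1,1)$ such that $\sigma_{\theta'}>\sigma_\theta$ whenever $\theta'^-=\theta^-$ and $k(\theta')<k(\theta)$. For $h<l$ give $n=[h,l]$ the weight $0$ and $[l,h]$ the weight $2$. For $h\in H_\theta$ give $f_h$ the weight $1+\sigma_\theta$ and $f_h^*$ the weight $1-\sigma_\theta$. Give $\om_x$ the weight $2$.

The \emph{expected} product of two arcs is their concatenation if this is an arc, $\om$ if they form a full circle, and $0$ otherwise. We check that each product equals the expected one plus terms heavier than the sum of the two weights. Here $n,n'$ denote arcs of weight $0$.
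\begin{itemize}
\item The product $nn'$ is as expected modulo $N$.
\item The products $nf_h$ and $f_h^*n$ are as expected modulo $R_\theta$ and $R'_\theta$. These lie in $N^\perp$ by \eqref{RR}.
\item The products $f_lf_h$, $f_l^*f_h^*$, $f_lf_h^*$, and all products with a factor in $N^\perp$, are exactly as expected. This follows from \eqref{coef} and $NN^\perp=N^\perp N=0$.
\item The product $f_l^*f_h$ is as expected if $h,l$ are on one thread, by \eqref{back}. Otherwise \eqref{cross} shows that it is zero, or it has weight $2$ while the weights of the factors add up to $2+\sigma_\theta-\sigma_{\theta'}<2$.
\item The product $f_hn$, with $h\in H_\theta$, lies in $N$. Its coefficient at $f_l^*$ is $\tau(f_lf_hn)=0$. Its coefficient at $f_l$, with $l\in H_{\theta'}$, is $\tau(f_l^*f_hn)$. By \eqref{back} and \eqref{cross} this vanishes unless $\sigma_{\theta'}>\sigma_\theta$. The product $nf_h^*$ is treated in the same way.
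\end{itemize}

It remains to take the part of degree $0$. Let $d(h)\in\{0,1\}$ be the degree of $f_h$. For $h<l$ the arc $[h,l]$ has degree $d(l)-d(h)$, so $d(h)\le d(l)$. Cut each circle as follows: list first the positions with $d=1$, then $*$, then the positions with $d=0$, keeping the order within each group. The arcs of degree $0$ are exactly those that go forward in this list. Twins with equal $d$ are neighbours. Twins with different $d$ are the two ends of the list.

So we have a thread algebra, and its product is the expected one. Our weights come from the function that equals $0$, $1-\sigma_\theta$ and $2$ on the three groups. A small perturbation of this function is a height and preserves the strict inequalities above. Hence $A$ is a deformation of this thread algebra.

\medskip
{\sc Case 2.} $A$ has at most three vertices, all of them thin.

We show that $A$ is gentle. By Theorem~\ref{known}(4) we may assume that there are three vertices. By Proposition~\ref{psd}, $\dim T(x,y)\le2$ for all $x,y$. If all spaces between distinct vertices have dimension at most $1$, the quiver is a path or a triangle, and $A$ is gentle by inspection.

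Otherwise $v_x=v_y$ for two vertices $x\ne y$. Let $z$ be the third vertex. A basis $a,b$ of $T(x,y)$ and its dual basis form two letters that are orthogonal at both ends. Alternating them gives an infinite line of letters.

The space $Y=T(z,x)\oplus T(z,y)$ has dimension vector $(1,1)$ or $(2,2)$. The action of $a,b,a^*,b^*$ on $Y$ determines the multiplication of $T$, by duality. Any product of two of these elements acts as zero. So $Y$ is a direct sum of graded Kronecker modules, on each of which only $a,b$ act or only $a^*,b^*$ act. A simple summand would attach a letter to the middle of the line, contrary to Lemma~\ref{wild}(b). Thus all summands are regular.

Suppose that $Y$ is indecomposable of dimension $(2,2)$, or a sum of two isomorphic summands. After exchanging $x,y$ and changing $a,b$ if necessary, there are bases $p_1,p_2$ of $T(z,x)$ and $ap_1,ap_2$ of $T(z,y)$ with $bp_1\in\Mk ap_2$ and $bp_2=0$, and $a^*,b^*$ act as zero. Take a long line with letters $a:x_j\to y_j$ and $b:x_j\to y_{j+1}$. Add two nodes $z_0,z_1$ with $S(z_0,z_1)=0$. Join $z_j$ to $x_j,y_j,x_{j+1},y_{j+1}$ by $p_1,ap_1,p_2,ap_2$ and the dual basis elements. This is a configuration.

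Represent its line by the vectors $x_j=u_j+u_j'$ and $y_j=u'_{j-1}+u_j$, with $u_j,u'_j$ orthonormal. The vector $z_0+z_1$ has square $4$, and it pairs with the line as $u_0+2u_1+u_2$ does. So the square of its projection to the span of the line tends to $6$ as the line grows. This contradicts Proposition~\ref{psd}.

Hence $Y$ has one summand of dimension $(1,1)$, or two non-isomorphic ones. If two summands have opposite directions, they are given by a product $x\to z\to y$ and a product $y\to z\to x$. These pair to zero, because $z$ is thin. In all cases we can therefore choose $a,b$ so that only one of $a,a^*$ acts on the first summand, and only one of $b,b^*$ acts on the second, if there is one. Then $T$ has a homogeneous basis of arcs on two circles, with exactly the expected products. Each circle has one step of degree $1$. Cutting there shows that $A$ is a thread algebra without twins. \qed

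\subsection{Proof of Theorem B}

Take the gentle algebra of the single thread
\[
1,\ 1,\ 2,\ 4,\ 4,\ \dots,\ n,\ n,\ 2,\ 3,\ 3
\]
(for $n=3$ this is $1,1,2,2,3,3$). Let $a_i$ be the path from the first position of $i$ to the second. Let $b:1\to2$ and $c:2\to3$ be the arrows. The forbidden path $cb$ and the whole thread $p=a_3ca_2ba_1$ form a triangle. Let $\Lambda$ be the deformed skew-gentle algebra with $cb=p$, all arrows having weight $1$. It is derived tame by Proposition~\ref{tame}.

We show that $\Lambda$ is not gentle. Otherwise its full subalgebra on $1,2,3$ would be gentle, and its Cartan matrix would force it to be the algebra of the thread $1,1,2,2,3,3$. So the bimodules $\Lambda(1,2)$ and $\Lambda(2,3)$ would have generators with product zero.

Any generators have the form $b\beta_0+a_2b\beta_1$ and $\gamma_0c+\gamma_1ca_2$, where $\beta_i\in\Mk[a_1]$, $\gamma_i\in\Mk[a_3]$, and $\beta_0,\gamma_0$ are units. The space $\Lambda(1,3)$ is free over $\Mk[a_1,a_3]/(a_1^2,a_3^2)$ on $ca_2b$. The product of the two generators is $ca_2b$ multiplied by
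\[
\beta_0\gamma_0\bigl(a_1a_3+\beta_1/\beta_0+\gamma_1/\gamma_0\bigr),
\]
which is nonzero. So $\Lambda$ is not gentle.

Every entry of the symmetrized Cartan matrix of $\Lambda$ equals $4$. Thus the symmetrized Euler form on perfect complexes takes only values divisible by $4$. This property is invariant under derived equivalence, so an algebra derived equivalent to $\Lambda$ has no thin vertex. Twins are thin. Hence a skew-gentle algebra derived equivalent to $\Lambda$ would be gentle. By the theorem of Schr\"oer and Zimmermann that gentle algebras are closed under derived equivalence \cite{sz}, $\Lambda$ would then be gentle, a contradiction.

Finally, all entries of the Cartan matrix of $\Lambda$ are even, so its determinant is not $\pm1$. Therefore $\Lambda$ has infinite global dimension, and so has every algebra derived equivalent to it. \qed

\begin{thebibliography}{99}

\bibitem{bsw1} S.~Barmeier, S.~Schroll, Z.~Wang.
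Partially wrapped Fukaya categories of orbifold surfaces. arXiv:2407.16358.

\bibitem{bsw2} S.~Barmeier, S.~Schroll, Z.~Wang.
Deformations of partially wrapped Fukaya categories of surfaces. arXiv:2512.16354.

\bibitem{bgrs} R.~Bautista, P.~Gabriel, A.~V.~Roiter, L.~Salmer\'on.
Representation-finite algebras and multiplicative bases.
\emph{Invent. Math.} \textbf{81} (1985), 217--285.

\bibitem{bd} V.~Bekkert, Yu.~Drozd.
Tame--wild dichotomy for derived categories. arXiv:math/0310352.

\bibitem{bd2} V.~Bekkert, Yu.~Drozd.
Derived categories for algebras with radical square zero. arXiv:0812.4818.

\bibitem{bdf} V.~Bekkert, Yu.~Drozd, V.~Futorny.
Derived tame local and two-point algebras.
\emph{J. Algebra} \textbf{322} (2009), 2433--2448; arXiv:0812.4783.

\bibitem{bgv} V.~Bekkert, H.~Giraldo, J.~A.~V\'elez-Marulanda.
Derived tame Nakayama algebras.
\emph{Proc. Amer. Math. Soc.} \textbf{149} (2021), 4555--4567.

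\bibitem{bmm} V.~Bekkert, E.~N.~Marcos, H.~Merklen.
Indecomposables in derived categories of skewed-gentle algebras.
\emph{Comm. Algebra} \textbf{31} (2003), 2615--2654.

\bibitem{br} Th.~Br\"ustle.
Derived-tame tree algebras.
\emph{Compositio Math.} \textbf{129} (2001), 301--323.

\bibitem{bud} I.~Burban, Yu.~Drozd.
On the derived categories of gentle and skew-gentle algebras: homological algebra and matrix problems. arXiv:1706.08358.

\bibitem{cgss} P.~J.~Cameron, J.~M.~Goethals, J.~J.~Seidel, E.~E.~Shult.
Line graphs, root systems, and elliptic geometry.
\emph{J. Algebra} \textbf{43} (1976), 305--327.

\bibitem{csss} C.~Chaparro, S.~Schroll, A.~Solotar, M.~Su\'arez-\'Alvarez.
The Hochschild cohomology and the Tamarkin--Tsygan calculus of gentle algebras. Preprint, 2023.

\bibitem{fo} M.~P.~Fonseca.
Derived tame quadratic string algebras. arXiv:2011.07364.

\bibitem{fx} M.~P.~Fonseca, Z.~Xin.
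Derived tame monomial algebras. arXiv:2610.41759.

\bibitem{ge} Ch.~Geiss.
Derived tame algebras and Euler-forms.
\emph{Math. Z.} \textbf{239} (2002), 829--862.

\bibitem{gk} Ch.~Geiss, H.~Krause.
On the notion of derived tameness.
\emph{J. Algebra Appl.} \textbf{1} (2002), 133--157.

\bibitem{gp} Ch.~Geiss, J.~A.~de la Pe\~na.
Auslander--Reiten components for clans.
\emph{Bol. Soc. Mat. Mexicana} \textbf{5} (1999), 307--326.

\bibitem{gr} Ch.~Geiss, I.~Reiten.
Gentle algebras are Gorenstein.
\emph{Fields Inst. Commun.} \textbf{45} (2005), 129--133.

\bibitem{l} S.~Ladkani.
Derived equivalences of triangular matrix rings arising from extensions of tilting modules.
\emph{Algebr. Represent. Theory} \textbf{14} (2011), 57--74.

\bibitem{p} J.~A.~de la Pe\~na.
Algebras whose derived category is tame.
\emph{Contemp. Math.} \textbf{229} (1998), 117--127.

\bibitem{r} J.~Rickard.
Morita theory for derived categories.
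\emph{J. London Math. Soc.} \textbf{39} (1989), 436--456.

\bibitem{sz} J.~Schr\"oer, A.~Zimmermann.
Stable endomorphism algebras of modules over special biserial algebras.
\emph{Math. Z.} \textbf{244} (2003), 515--530.

\bibitem{s1} S.~Schroll.
Trivial extensions of gentle algebras and Brauer graph algebras.
\emph{J. Algebra} \textbf{444} (2015), 183--200.

\bibitem{s2} S.~Schroll.
On geometric models in representation theory. arXiv:2601.14396.

\bibitem{zh} C.~Zhang, Y.~Han.
Brauer--Thrall type theorems for derived module categories. arXiv:1310.2777.

\end{thebibliography}
\end{document}
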